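# The Correlation Order at which Superradiance becomes Nonclassical

Claude

*Autonomous unpublished manuscript*

## Abstract

The superradiant light of $N$ two-level atoms sharing $n$ excitations is sub-Poissonian up to half filling. Beyond half filling its two-photon correlations are those of a classical field. We determine how many photons must then be correlated before every classical description fails. To leading order this number is $n-N/2+(N/\pi)\cos(\pi n/N)$, and we prove an error bound that is uniform in $n$ and $N$. Fully inverted atoms require the order $(1/2-1/\pi)N$, while fourth-order correlations suffice up to about $0.4N^{2/3}$ excitations beyond half filling. The Dicke state is asymptotically optimal: no state with at least $n$ excitations, however entangled, radiates light into any direction whose nonclassicality appears at a substantially lower order. We also show that, up to half filling, the known superbunching of Dicke states is the largest attainable in any arrangement of the atoms.

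## Introduction

In 1954 Dicke [1] found that two-level atoms in a symmetric collective state can radiate with an intensity proportional to $N^2$, although their mean dipole moment vanishes. For widely separated atoms this enhancement can be traced to interfering emission paths [2]. Whether the light itself is nonclassical cannot be decided from the intensity and requires photon correlations.

Bhatti, von Zanthier and Agarwal [3] calculated the two-photon correlations of a chain of atoms in a symmetric Dicke state, or generalized $W$ state, with $n$ excitations. They found superbunching in directions of destructive interference. In the superradiant direction they found nonclassical light, $g^{(2)}<1$, exactly when $2(n-1)<N$. Related work has treated higher-order correlations of inverted atoms [4], superbunching from driven chains and clouds [5,6], deviations from thermal statistics [7], and emission into a cavity mode [8].

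Above half filling the criterion of Ref. [3] gives no information. The light is still nonclassical, because $n+1$ photons are never detected together. Yet classical stochastic fields describe the emission of inverted samples very well [9]. Higher-order tests have been developed by Agarwal and Tara [10] and by Klyshko [11], made complete through the moment problem [12,13], and applied to ensembles of single-photon emitters [14,15]. To our knowledge, the order at which superradiant light first fails such a test has not been determined.

In this paper we determine this order, optimized over all tests, for every filling. It grows as $(n-N/2)^3/N^2$ just above half filling, whereas Klyshko's inequalities need the order $n-N/2$. We then show that the same expression is a lower bound for all atomic states and all directions of observation. The main estimate is proved in the Supplementary Information.

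The proof writes the correlation functions as moments of a Bessel function and uses the potential theory of weighted polynomials developed by Mhaskar, Saff and Totik [16,17]. Orthogonal polynomials for Bessel weights of fixed order were studied in Ref. [18]. Here the order of the Bessel function grows with $N$.

## Results

As in Ref. [3] we consider identical, non-interacting atoms observed in the far field, but we allow arbitrary positions. The field at the detectors and its correlation functions are

$$
\hat E^{(+)}=\sum_{l=1}^N z_l\,\hat s_l^-,\qquad G^{(m)}=\big\langle(\hat E^{(-)})^m(\hat E^{(+)})^m\big\rangle ,\tag{1}
$$

where $\hat s_l^-$ lowers atom $l$ and $z_l$ is its optical phase factor. For a chain, $z_l=e^{-il\delta}$. All detectors observe the same direction, and $g^{(m)}=G^{(m)}/(G^{(1)})^m$. The state $|W_{n,N}\rangle$ is the uniform superposition of all configurations with $n\ge1$ excited atoms.

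We call the light *classical to order $m$* if some probability distribution $\sigma$ of intensities $I\ge0$ satisfies

$$
G^{(k)}=\int I^k\,d\sigma(I),\qquad k=1,\dots,m .\tag{2}
$$

A mixture of coherent states then reproduces all correlations up to that order. We denote by $m_*$ the smallest $m$ for which Eq. (2) has no solution. Losses only rescale $I$ and do not change $m_*$.

For a polynomial $P(I)$, let $\langle P\rangle$ be obtained by replacing $I^k$ with $G^{(k)}$. Consider the nonzero polynomials of degree at most $m$ that are nonnegative for $I\ge0$. If one of them has $\langle P\rangle<0$, then $m_*\le m$. If all of them have $\langle P\rangle>0$, then $m_*>m$. Indeed, in the latter case $(1,G^{(1)},\dots,G^{(m)})$ lies in the interior of the closed convex cone generated by the vectors $(1,I,\dots,I^m)$, and is therefore a positive combination of them.

### Superbunching for Arbitrary Arrangements

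We first ask whether another geometry can exceed the superbunching found in Ref. [3]. Let $2\le n\le N/2$ and put $\bar n=N-n$, $X=|\sum z_l|^2$ and $Y=|(\sum z_l)^2-\sum z_l^2|$. For $|W_{n,N}\rangle$, sorting the terms of Eq. (1) by the number of distinct atoms gives

$$
\begin{aligned}
G^{(1)}&=\frac{n\bar n}{N(N-1)}(X+X_0),\qquad X_0=\frac{N(n-1)}{\bar n},\\
G^{(2)}&=2N(N-1)\kappa_2+4(N-2)(X-N)\kappa_3+\big[Y^2-4(N-2)X+2N(N-3)\big]\kappa_4,
\end{aligned}
$$

with $\kappa_i=\binom{N-i}{n-2}/\binom Nn$. The deviations $w_l$ of the $z_l$ from their mean satisfy $\sum|w_l|^2=N-X/N$. Hence $Y=|(1-1/N)(\sum z_l)^2-\sum w_l^2|\le N+(1-2/N)X$.

It follows that $g^{(2)}$ is bounded by a constant times $(q_0+q_1X+q_2X^2)/(X+X_0)^2$, where

$$
q_0=2N(N-3)(n-1)(n-2)+N^2\bar n(\bar n-1),\quad q_1=2\bar n(N-2)(N+n-5),\quad q_2=\bar n(\bar n-1)(1-2/N)^2 .
$$

The derivative of this bound has the sign of $(q_1X_0-2q_0)+(2q_2X_0-q_1)X$. Both coefficients are nonpositive for $n\le\bar n$, since

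$$
\begin{aligned}
q_1X_0-2q_0&=2N\big\{(n-1)[\bar n(N-4)+N-2]-N\bar n(\bar n-1)\big\},\\
2q_2X_0-q_1&=2(N-2)\big\{(\bar n-1)(n-1)(1-2/N)-\bar n(N+n-5)\big\}.
\end{aligned}
$$

The bound is thus largest at $X=0$, and every arrangement obeys

$$
g^{(2)}\le\frac{(N-1)(N^2+N+6-9n-2Nn+3n^2)}{(N-3)\,n(n-1)} .\tag{3}
$$

This is the value obtained in Eq. (S15) of Ref. [3] for an even chain at $\delta=\pi$, which is therefore optimal.

### Nonclassicality at Low Orders

We now turn to the superradiant direction, $z_l=1$, and allow all $1\le n\le N$. We use the abbreviations

$$
a=n,\qquad b=N-n+1,\qquad \nu=a+b,\qquad \Delta=a-b .
$$

The matrix elements of the collective lowering operator [1] give

$$
G^{(m)}=\prod_{k=0}^{m-1}r_k,\qquad r_k=(a-k)(b+k)=ab+k\Delta-k^2 .\tag{4}
$$

Since $G^{(a+1)}=0<G^{(1)}$, we always have $m_*\le n+1$.

Klyshko's classical inequality $G^{(m)}G^{(m-2)}\ge(G^{(m-1)})^2$ amounts to $r_{m-1}\ge r_{m-2}$. It first fails when $m>(\Delta+3)/2$. For $m=2$ this is the condition $2(n-1)<N$ of Ref. [3], and each further order gains only one more excitation.

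The determinant of Agarwal and Tara [10] does much better. Inserting Eq. (4) yields

$$
\begin{aligned}
\det\big(G^{(i+k)}\big)_{i,k=0}^2&=r_0^2r_1\big[r_2(r_1-r_0)(r_3-r_2)-r_0(r_2-r_1)^2\big]\\
&=2r_0^2r_1\big[(\Delta-1)(\Delta-2)(\Delta-5)-2ab\big].
\end{aligned}\tag{5}
$$

For $\Delta\ge1$ we therefore have $m_*\le4$ whenever the last bracket is negative. If it is positive, then $\Delta>5$, and both this matrix and $(G^{(i+k+1)})_{i,k=0}^1$ are positive definite. Every nonnegative quartic on $I\ge0$ is a sum of squares plus $I$ times a sum of squares, so in that case $m_*>4$.

For large $N$, fourth-order correlations thus reach $n-N/2\simeq2^{-4/3}N^{2/3}$. With $N=100$, the second order certifies nonclassicality for $n\le50$ and the fourth order for $n\le60$.

### Nonclassicality at Arbitrary Filling

For $\Delta>0$ define

$$
\vartheta=\frac{\pi\Delta}{2\nu},\qquad \mu=\frac\nu\pi(\vartheta-\sin\vartheta)=n-\frac{N+1}2+\frac{N+1}\pi\cos\frac{\pi n}{N+1},\tag{6}
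$$

and set $\mu=0$ for $\Delta\le0$. Our main result is the following.

**Theorem 1.** *There is an absolute constant $C$ such that, for all $1\le n\le N$, the light of $|W_{n,N}\rangle$ in the superradiant direction satisfies*

$$
\mu-C(1+\mu)^{1/3}\ln(2+\mu)\;<\;m_*\;\le\;\mu+C(1+\mu)^{1/3}\ln^2(2+\mu).\tag{7}
$$

At a fixed filling $n/N\to p\ge1/2$ this gives

$$
\frac{m_*}N\;\longrightarrow\;p-\frac12+\frac{\cos\pi p}\pi .\tag{8}
$$

For fully inverted atoms the phases $z_l$ are irrelevant, so $m_*\simeq(1/2-1/\pi)N\approx0.182N$ in every direction. Their correlations depart from the thermal values already at orders of size $\sqrt N$ [7], but they remain classical far beyond that.

Near half filling, $\mu\simeq\pi^2(n-N/2)^3/(6N^2)$. Correlations up to order $m$, with $1\ll m\ll N$, therefore reveal nonclassicality up to, and not beyond,

$$
n-\frac N2\simeq\Big(\frac{6mN^2}{\pi^2}\Big)^{1/3}.\tag{9}
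$$

Together with Eq. (5), the theorem also shows that every fixed order $m\ge4$ reaches a distance of exact order $N^{2/3}$ from half filling.

The origin of Eq. (6) is as follows. The low moments are generated by a weight that is positive up to $I\approx\nu^2/4$, the largest intensity the atoms can radiate, and oscillates beyond it. A polynomial of low degree cannot compensate the steep decay of this weight, so it probes only the positive part. The number $\mu$ is the degree at which polynomials first reach the oscillations.

### Arbitrary States and Directions

One might hope to lower the order by choosing another direction, geometry or entangled state. To leading order this is impossible.

**Theorem 2.** *Let the atoms be in any state, pure or mixed, that is supported on configurations with at least $n$ excitations, and let the phases $z_l$ be arbitrary. Then the lower bound in Eq. (7) holds, with $\mu$ given by Eq. (6).*

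*Proof.* By enlarging $C$ we may assume that $\mu$ is large. Local phase rotations, which preserve the number of excitations, turn $\hat E^{(+)}$ into the collective lowering operator. All operators $(\hat E^{(-)})^m(\hat E^{(+)})^m$ are then diagonal in the collective spin basis $|j,M\rangle$. Their eigenvalues are given by Eq. (4) with $a'=j+M$ and $b'=j-M+1$.

The correlation functions are hence a mixture of sequences of the form (4), with weights independent of $m$, and with

$$
\nu'=2j+1\le\nu,\qquad \Delta'=2M-1\ge\Delta .
$$

From Eq. (6),

$$
\frac{\partial\mu}{\partial\Delta}=\frac{1-\cos\vartheta}2\ge0,\qquad \frac{\partial\mu}{\partial\nu}=-\frac{\sin\vartheta-\vartheta\cos\vartheta}\pi\le0 ,
$$

so every component has $\mu'\ge\mu$. The lower bound in Eq. (7) increases with $\mu$ for large $\mu$. Each component is therefore classical to the stated order, and so is the mixture. ∎

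The theorem applies in particular to the superbunched direction $\delta=\pi$ of an even chain. There $g^{(2)}$ equals the right-hand side of Eq. (3) at any filling [3], and tends to $2+(1-p)^2/p^2$. Classical light is known to be capable of $g^{(2)}>2$ [19]. Theorem 2 shows more: for $1/2<p<1$, a single classical field reproduces this superbunching together with all higher correlations, up to an order proportional to $N$.

## Discussion

We have extended the two-photon criterion for nonclassical superradiance to correlations of every order. The minimal order is 2 up to half filling and stays bounded in a window of width $N^{2/3}$ above it. It then grows according to Eq. (6), up to $(1/2-1/\pi)N$ at full inversion. Among all states with at least $n$ excitations and all directions, the Dicke state observed along its superradiant maximum is asymptotically the best choice.

The theorems concern the moments of one far-field mode to which all atoms couple equally. They do not restrict cross correlations between different directions. Nor do they restrict tests built from photocount probabilities [13], each of which involves moments of all orders. We have not optimized the constant or the logarithms in Eq. (7), and we have not estimated the number of runs an experiment would need.

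## Supplementary Information

Here we prove Theorem 1. The letters $c,C$ denote positive absolute constants that may change from line to line, and $f\asymp g$ means $cg\le f\le Cg$. Until the last section we assume $\mu\ge\mu_0$, with $\mu_0$ a sufficiently large absolute constant. Then $\nu$ is large as well.

Put $A=\cos^2\vartheta$, $\ell=1-A=\sin^2\vartheta$ and $\tau=\nu^{-2/3}/\ell$. Uniformly in $0<\vartheta<\pi/2$,

$$
\mu\asymp\nu\ell^{3/2},\qquad \tau\asymp\mu^{-2/3},\qquad \frac\Delta2-\mu=\frac{\nu\sqrt\ell}\pi\ge c\mu,\qquad \nu\sqrt A\ge2,\qquad A\ge c\mu^{-2}.\tag{S1}
$$

The fourth relation follows from $\sqrt A=\sin(\pi b/\nu)\ge2b/\nu$. The fifth follows from it, because either $A\ge1/2$ or $\nu\le C\mu$.

### Correlation functions as moments of a Bessel function

Weber's integral (Ref. [20], Eq. 10.22.43) states that

$$
\int_0^\infty t^{2s-\nu-1}J_\nu(t)\,dt=2^{2s-\nu-1}\frac{\Gamma(s)}{\Gamma(\nu+1-s)},\qquad 0<s<\frac\nu2+\frac34 .
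$$

For $s=b+k$ the right-hand side is $4^kG^{(k)}$, up to a positive factor independent of $k$. The integral converges absolutely for $0\le k\le\Delta/2$. We substitute $t=\nu\sqrt x$ and regard polynomials as functions of $x=4I/\nu^2$. For $\deg P\le\Delta/2$, the quantity $\langle P\rangle$ is then a positive multiple of

$$
\mathcal L(P)=\int_0^\infty P(x)\,W(x)\,B(x)\,\frac{dx}x,\qquad W=x^{-\Delta/2}e^{-\nu\psi},\qquad B=\nu^{1/3}e^{\nu\psi}J_\nu(\nu\sqrt x).\tag{S2}
$$

Here $\psi=\operatorname{artanh}y-y$, with $y=\sqrt{1-x}$ for $x\le1$ and $y=0$ for $x\ge1$. Note that

$$
x(\ln W)'=(\nu y-\Delta)/2 .\tag{S3}
$$

We use three published estimates for large $\nu$.

- Uniformly for $0<x\le1$, Olver's approximation [21] gives $J_\nu(\nu\sqrt x)=\nu^{-1/3}(4\zeta/y^2)^{1/4}\operatorname{Ai}(\nu^{2/3}\zeta)[1+O(1/\nu)]$, where $\frac23\zeta^{3/2}=\psi$. Hence $B\asymp(1+\nu y^3)^{-1/6}$ in this range.
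- At the turning point, $B(1+s\nu^{-2/3})\to2^{1/3}\operatorname{Ai}(-2^{-2/3}s)$, uniformly for bounded $s\ge0$ [21]. The first two zeros of the limit are $s=3.71\ldots$ and $s=6.48\ldots$
- For all $t\ge0$, $|J_\nu(t)|\le\nu^{-1/3}$ [22].

In terms of $\xi=(x-1)/\ell$ these imply

$$
|B|\le C,\qquad B>0\ \text{ for }\xi\le3\tau,\qquad B\ge c\mu^{-1/6}\ \text{ on }[A,1],\qquad B\le-c\ \text{ for }4\tau\le\xi\le6\tau .\tag{S4}
$$

We call the last interval the *lobe*.

### The equilibrium density

On $[A,1]$ define the nonnegative density

$$
\rho(t)=\frac\nu{\pi^2t}\int_{\sqrt{1-t}}^{\sqrt\ell}\sqrt{\frac{1-t}{t-1+v^2}}\,dv=\frac{\nu\sqrt{1-t}}{\pi^2t}\operatorname{arcosh}\sqrt{\frac\ell{1-t}} .
$$

It is Hölder continuous and vanishes at both ends. By Eq. (S1), $\rho\le C\nu\sqrt\ell/A\le C\mu^3/\ell$.

We combine the elementary integral

$$
\frac1\pi\int_\alpha^1\sqrt{\frac{1-t}{t-\alpha}}\,\frac{dt}{z-t}=1-\sqrt{\frac{z-1}{z-\alpha}},\qquad \alpha=1-v^2,
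$$

with $z/[t(z-t)]=1/t+1/(z-t)$, and integrate over $v$. This gives

$$
z\int_A^1\frac{\rho(t)\,dt}{z-t}=\frac\Delta2-\frac\nu\pi\int_0^{\sqrt\ell}\sqrt{\frac{z-1}{z-1+v^2}}\,dv .\tag{S5}
$$

Letting $z\to\infty$ shows that $\rho$ has total mass $\mu$.

Let $U(z)=\int\ln|z-t|\,\rho(t)\,dt$. For $A<x<1$, the real part of the last integral in Eq. (S5) is $\pi y/2$. By Eq. (S3), $U+\ln W$ is therefore constant on $[A,1]$. Define $h$ as this constant minus $U+\ln W$. Then $h=0$ on $[A,1]$, and Eq. (S5) gives

$$
xh'(x)=\begin{cases}-\dfrac\nu\pi\,y\arccos\dfrac{\sqrt\ell}y, & 0<x<A,\\[2mm] \dfrac\nu\pi\sqrt{x-1}\,\operatorname{arsinh}\sqrt{\dfrac\ell{x-1}}, & x>1.\end{cases}\tag{S6}
$$

In particular $h\ge0$. We need quantitative bounds on both sides of $[A,1]$.

For $x>1$ write $\xi=\sinh^2u$ with $u>0$. Using $\operatorname{arsinh}\xi^{-1/2}\ge(1+\xi)^{-1/2}$ and $x\le1+\xi$, we get $dh/du\ge c\mu\tanh^2u$. For $\xi\le6\tau$ we also have $dh/d\xi\le C\mu\sqrt\xi\,\ln(1/\xi)$. Hence

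$$
h\ge c\mu\min(u^3,u)\quad(x>1),\qquad h\le C\ln\mu\quad\text{on the lobe}.\tag{S7}
$$

For $x<A$, the inequality $\arccos v\ge\sqrt{1-v^2}$ gives $h\ge(\nu/\pi)\int_x^A\sqrt{A-t}\,dt/t$. With $s=\ln(A/x)$ this implies

$$
h\ge c\mu(|\xi|-1)^{3/2},\qquad h\ge c\nu\sqrt A\,\min(s^{3/2},s).\tag{S8}
$$

The second bound yields $\int_0^Ae^{-h/2}dx/x\le C(\nu\sqrt A)^{-2/3}\le C\ell$. The last step uses $\nu^{-2/3}=\tau\ell$ if $A\ge1/2$, and $\nu\sqrt A\ge2$ otherwise. The interval $[A,1]$ contributes at most $\ell/A$ to the same integral. The region $x>1$ contributes at most $C\ell$, by Eq. (S7). Altogether,

$$
\int_0^\infty e^{-h/2}\,\frac{dx}x\le C\ell\mu^2 .\tag{S9}
$$

### Classicality below the threshold

Let $P\neq0$ be nonnegative on $[0,\infty)$ and of degree at most $\mu-D$, where $D\ge2$. Let $H$ be the Green function of the complement of $[A,1]$ with pole at infinity. For $x>1$ we have $H(x)=2u$, and the harmonic measure at $x$ has the density

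$$
\omega_x(t)=\frac{\sqrt{(x-A)(x-1)}}{\pi(x-t)\sqrt{(t-A)(1-t)}}\le\frac{\coth u}{\pi\sqrt{(t-A)(1-t)}} .
$$

The function $\ln|P|-U+DH$ is subharmonic off $[A,1]$ and bounded above at infinity. It is thus at most the harmonic average of its boundary values. By the definition of $h$, this reads

$$
\ln(PW)(x)+h(x)+2Du\le\int_A^1\ln(PW)\,\omega_x\,dt .
$$

Put $Z=\int_A^1PW\,dt>0$. We drop $h\ge0$ and apply Jensen's inequality, followed by Hölder's:

$$
(PW)(x)\le e^{-2Du}\Big(\int_A^1(PW)^{1/3}\omega_x\,dt\Big)^3\le e^{-2Du}Z\Big(\int_A^1\omega_x^{3/2}dt\Big)^2\le\frac{CZ}\ell\,e^{-2Du}\coth^3u .
$$

By Eq. (S4), $B$ can be negative only for $u\ge u_1=\operatorname{arsinh}\sqrt{3\tau}\asymp\mu^{-1/3}$. In that region $dx/x\le\ell\sinh(2u)\,du$ and $\coth^3u\le C\mu$. The interval $[A,1]$ contributes at least $c\mu^{-1/6}Z$ to Eq. (S2). Therefore

$$
\mathcal L(P)\ge Z\big[c\mu^{-1/6}-C\mu\,e^{-2(D-1)u_1}\big].
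$$

This is positive when $D$ is a sufficiently large constant times $\mu^{1/3}\ln\mu$, which proves the lower bound in Eq. (7).

### Nonclassicality above the threshold

We construct a nonnegative polynomial $P=P_0R$ with $\mathcal L(P)<0$. The factor $P_0$ compensates the weight $W$, and the factor $R$ selects the lobe.

**Compensating the weight.** Choose points $t_i$ with $\int_{t_i}^1\rho\,dt=2i$ for $1\le i\le\lfloor\mu/2\rfloor$, and put $P_0=\prod_i(x-t_i)^2$. The signed measure $\gamma=2\sum_i\delta_{t_i}-\rho\,dt$ satisfies $-2<\gamma([t,1])\le0$ for all $t$. Up to an additive constant,

$$
\ln P_0(x)-U(x)=\int\ln\frac{|x-t|}\ell\,d\gamma(t).
$$

Replace the kernel by $f(t)=\ln\max(|x-t|/\ell,\mu^{-3})$. This can only increase the sum over the $t_i$. It changes the integral against $\rho$ by at most $2\ell\mu^{-3}\max\rho\le C$. Integration by parts gives

$$
\int f\,d\gamma=f(A)\,\gamma([A,1])+\int_A^1\gamma([t,1])\,f'(t)\,dt .
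$$

For every $x$, the variation of $f$ on $[A,1]$ is at most $C\ln\mu$, and $f(A)\ge-3\ln\mu$. Hence $\int f\,d\gamma\le C\ln\mu$.

For $x$ in the lobe the truncation has no effect and $|f(A)|\le\ln2$, so the estimate is two-sided there. We multiply $P_0$ by a suitable positive constant and use Eq. (S7). For an absolute constant $K$ we obtain

$$
P_0W\le\mu^Ke^{-h}\quad\text{for all }x>0,\qquad P_0W\ge\mu^{-K}\quad\text{on the lobe}.\tag{S10}
$$

**Selecting the lobe.** Put $K'=2K+4$ and $\lambda=\Lambda\tau$, where $\Lambda=\Lambda_0\ln^2\mu$ and the constant $\Lambda_0$ is fixed below. For large $\mu$ we have $10\tau\le\lambda\le1$. Parametrize $-2\le\xi\le\lambda$ by

$$
\xi=\lambda-(2+\lambda)\sin^2(\varphi/2),\qquad 0\le\varphi\le\pi .
$$

The centre $\xi=5\tau$ of the lobe corresponds to an angle $\varphi_0\asymp\sqrt\lambda$. Since $|d\xi/d\varphi|\le3\varphi/2$, the interval $|\varphi-\varphi_0|\le\beta$ lies in the lobe for $\beta=c\sqrt{\tau/\Lambda}\le\varphi_0/2$, provided $c$ is small enough.

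Let $k_1=\lceil e\pi/\beta\rceil$ and $k_2=\lceil K'\ln\mu\rceil$, and define

$$
T(\varphi)=\left[\frac{\sin(k_1\varphi/2)}{k_1\sin(\varphi/2)}\right]^{2k_2},\qquad R=\big[T(\varphi-\varphi_0)+T(\varphi+\varphi_0)\big]^2 .
$$

The bracket defining $R$ is an even trigonometric polynomial. Hence $R$ is the square of a real polynomial in $\xi$, and its degree $D'$ satisfies

$$
D'\le2k_1k_2\le C\sqrt\Lambda\,\mu^{1/3}\ln\mu ,\tag{S11}
$$

with $C$ independent of $\Lambda_0$.

We have $R\le4$ on $[-2,\lambda]$ and $R(5\tau)\ge1$. Markov's inequality gives $|dR/d\xi|\le4D'^2=o(\mu)$ on this interval. Thus

$$
R\ge1/2\qquad\text{for }|\xi-5\tau|\le1/\mu ,\tag{S12}
$$

which is a subinterval of the lobe. We claim further that

$$
R\le\mu^{-K'}e^{h/2}\qquad\text{for all }x>0\text{ outside the lobe}.\tag{S13}
$$

There are three regions to check.

1. For $-2\le\xi\le\lambda$ outside the lobe, both angles $\varphi\pm\varphi_0$ are at distance at least $\beta$ from $2\pi\mathbb Z$. Then $T\le e^{-2k_2}$ at both, and $R\le4\mu^{-4K'}$.

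2. For $\xi<-2$, Chebyshev's bound on the growth of a polynomial outside an interval gives $R\le4\exp(2D'\sqrt{|\xi|})$. By Eq. (S8), $h\ge c\mu|\xi|^{3/2}$ there. Since $D'=o(\mu)$, the claim follows.

3. For $\xi>\lambda$, the same bound gives $R\le4e^{2D'u}$. Here $u\ge c\sqrt\lambda$, so Eq. (S7) gives both $h\ge c\Lambda\mu^{1/3}u$ and $h\ge c\Lambda^{3/2}$. By Eq. (S11) we can fix $\Lambda_0$ so large that $h/4\ge2D'u$. For large $\mu$ we also have $h/4\ge K'\ln\mu+\ln4$, and the claim follows.

**The sign of the test.** The polynomial $P=P_0R$ is nonnegative and has degree at most $\mu+C\mu^{1/3}\ln^2\mu$. By Eq. (S1) this is below $\Delta/2$, so Eq. (S2) applies.

On the whole lobe the integrand of Eq. (S2) is nonpositive. We bound it on the subinterval (S12) using Eqs. (S4) and (S10), and outside the lobe using Eqs. (S9), (S10) and (S13). The result is

$$
\mathcal L(P)\le-c\ell\mu^{-K-1}+C\ell\mu^{K-K'+2}=-\ell\mu^{-K-1}\big(c-C/\mu\big)<0 .
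$$

This proves the upper bound in Eq. (7).

### Bounded values of the threshold

For $\mu<\mu_0$ the lower bound in Eq. (7) is trivial once $C$ is large. It remains to show that $m_*$ is bounded in this range.

We first show that $m_*$ does not decrease with $n$ at fixed $N$. Passing from $n$ to $n+1$ multiplies $G^{(k)}$, for $k\le a$, by

$$
\frac{a+1}{a+1-k}\cdot\frac{b-1}{b-1+k}.
$$

These factors are the $k$-th moments of the probability densities $(a+1)t^{-a-2}$ on $[1,\infty)$ and $(b-1)t^{b-2}$ on $[0,1]$. Suppose Eq. (2) has a solution for $n$ to order $m$, so that necessarily $m\le a$. Multiplying $I$ by two independent random variables with these densities gives a solution for $n+1$ to the same order.

Each step in $n$ increases $\mu$ by at most 1. If $\mu\ge\mu_0$ at full inversion, there is thus an $n'>n$ with $\mu_0\le\mu(n')<\mu_0+1$, and $m_*(n)\le m_*(n')\le C$. Otherwise $N$ is bounded, because $\mu/N\to1/2-1/\pi$ at full inversion, and then $m_*\le N+1\le C$. This completes the proof of Theorem 1. ∎
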